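\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}\def\E{\mathbb E}
\def\P{\mathbf P}\def\bN{\mathbf N}\def\n{\mathbf n}\def\1{\mathbf 1}
\def\vp{\varphi}\def\g{\gamma}\def\d{\delta}\def\eps{\varepsilon}

\begin{document}
\title[Piatetski--Shapiro primes for every exponent]{Maximal functions along Piatetski--Shapiro primes for every exponent, and pointwise ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an integer valued polynomial and let $p$ run over the primes of the form $\lfloor n^c\rfloor$. We show that the maximal function along $W(p)$, normalized by the expected number of such primes, is bounded on $\ell^r(\Z)$ for every $r>1$ and every non-integer $c>1$. Earlier results required $c$ to lie in an interval that shrinks to $1$ as the degree of $W$ grows. We also prove the pointwise ergodic theorem, for all polynomials and all systems at once, for every $c$ below an absolute constant and for almost every $c\in(1,2)$.
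\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $(\mathcal X,\mu,T)$ be a dynamical system, that is, a $\sigma$-finite measure space with an invertible measure preserving map. Let $W:\Z\to\Z$ be a polynomial of degree $q\ge1$, and let $\P$ be the set of primes. For $1<r<\infty$ and $f\in L^r(\mu)$ the averages
\begin{equation}\label{primes}
\frac1N\sum_{p\le N}\log p\; f(T^{W(p)}x)
\end{equation}
converge almost everywhere, and their maximal function is bounded on $L^r(\mu)$. For linear $W$ this is due to Bourgain \cite{B} and Wierdl \cite{W}. General polynomials were studied by Nair \cite{N}, and the full range of $r$ was obtained by Trojan \cite{T1}.

Mirek \cite{M} extended these results to thin sets of primes. For an increasing function $h$ with inverse $\vp$ put
\[
\bN_h=\{\lfloor h(n)\rfloor:n\in\N\},\qquad \P_{h,N}=\P\cap\bN_h\cap[1,N],\qquad \pi_h(N)=|\P_{h,N}|.
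\]
The case $h(x)=x^c$ gives the Piatetski--Shapiro primes. We then use the subscript $c$ and write $\g=1/c$. The operators in question are
\[
M_hf(x)=\sup_N\frac1{\pi_h(N)}\sum_{p\in\P_{h,N}}|f(x-W(p))|,\qquad
A_{h,N}f(x)=\frac1{\pi_h(N)}\sum_{p\in\P_{h,N}}f(T^{W(p)}x).
\]
Mirek proved that $M_h$ is bounded on $\ell^r(\Z)$ and that $A_{h,N}f$ converges almost everywhere, for $r>1$ and $h$ in Leitmann's class $\mathcal F_c$, provided that
\[
1\le c<\frac{2^{2q+2}+2^q-2}{2^{2q+2}+2^q-3}.
\]
Trojan \cite{T2} obtained variational estimates for $c<16/15$ when $q=1$, for $c<65/62$ when $q=2$, and in an interval of length about $q^{-3}$ when $q$ is large. The underlying exponential sums are estimated in \cite{BF,K,LGG} for $q=1$ and in \cite{AG} for monomials. Shao and Sun \cite{SS} treat nilsequences, and Mousavi \cite{Mo} treats multiple averages. To our knowledge, all earlier ranges of $c$ depend on the degree. Moreover, these estimates contain the asymptotic formula for $\pi_c$, whose published range is $c<2817/2426$ \cite{RS}.

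We show that the maximal inequality needs no such restriction. Write $(\alpha)_k=\alpha(\alpha-1)\cdots(\alpha-k+1)$.

\begin{defn}
For a non-integer $c>1$, let $\mathcal G_c$ be the family of smooth functions $h:[x_0,\infty)\to[1,\infty)$ such that $x^kh^{(k)}(x)/h(x)\to(c)_k$ as $x\to\infty$, for every $k\in\N$.
\end{defn}

This family contains $x^c\log^Ax$. For $1<c<2$ it contains $\mathcal F_c$, by \cite[Section 2]{M}. We take $x_0$ so large that $h'>1$. The following theorem is our main result.

\begin{thm}\label{main}
Let $c>1$ be a non-integer, let $h\in\mathcal G_c$, and let $W:\Z\to\Z$ be any non-constant polynomial. Then for $1<r\le\infty$
\[
\bigg\|\sup_{N\ge h(x_0)}\frac{\log N}{\vp(N)}\sum_{p\in\P_{h,N}}|f(\cdot-W(p))|\bigg\|_{\ell^r(\Z)}\lesssim\|f\|_{\ell^r(\Z)}.
\]
\end{thm}

Here $\vp(N)/\log N$ is the expected order of $\pi_h(N)$. To normalize by $\pi_h(N)$ itself one needs only a lower bound of that order.

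\begin{cor}\label{cor}
If $h\in\mathcal G_c$ and $\pi_h(N)\gtrsim\vp(N)/\log N$ for large $N$, then $M_h$ is bounded on $\ell^r(\Z)$ for all $W$ and all $r>1$. This applies to $h(x)=x^c$ for every $1<c<243/205$ and for almost every $c>1$. It also applies to every $h\in\mathcal F_c$ with $1<c<12/11$.
\end{cor}

The three lower bounds come from Rivat and Wu \cite{RW}, Lemma \ref{metric} below, and Leitmann \cite{L}. For pointwise convergence we prove the following.

\begin{thm}\label{erg}
The averages $A_{c,N}f$ converge $\mu$-almost everywhere, to the same limit as \eqref{primes}, for every non-constant $W$ and every $f\in L^r(\mu)$ with $1<r<\infty$, in each of the following cases.
\begin{enumerate}
\item[(i)] $1<c<c_0$, where $c_0>1$ is an absolute constant, and the system is arbitrary.
\item[(ii)] $c\in(1,2)$ lies outside a fixed null set, and the system is arbitrary.
\item[(iii)] $L^1(\mu)$ is separable, and $c>1$ lies outside a null set depending on the system.
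\end{enumerate}
\end{thm}

One expects convergence for every non-integer $c>1$, and we do not prove this. We have not computed $c_0$. It is small, so for small $q$ part (i) is weaker than \cite{T2}. We also leave open the case $r=1$, in which convergence fails for the full set of primes \cite{LaV}.

As in \cite{M}, we compare the thin averages with \eqref{primes} on the Fourier side. The earlier proofs expand $\1_{\bN_h}$ into about $N^{1-\g}$ exponentials, so each of them must save that much, and the available saving decays with $q$. Instead we average over short progressions on which $\lfloor h\rfloor$ is exactly a polynomial. This costs nothing in density, so any power saving is enough. Local approximations of $\lfloor n^c\rfloor$ were used by Spiegelhofer \cite{Sp}, and a related decomposition into progressions appears in \cite{MSTT}. In Theorem \ref{main} positivity lets us replace the primes by a sieve majorant, in the spirit of \cite{GT1,Ra}, which removes the need for bilinear sums.

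Section \ref{s2} collects the tools, and Section \ref{s3} estimates polynomial phases along $\lfloor h(n)\rfloor$. Section \ref{s4} contains the two main lemmas. The theorems are proved in Sections \ref{s5} and \ref{s6}.

We write $e(t)=e^{2\pi it}$ and $\T=\mathbb R/\Z$. The symbol $\|t\|$ is the distance from $t$ to $\Z$, and $\E$ denotes an average. The constants $C$, and those implied by $\lesssim$ and $\simeq$, may change from line to line. When estimating sums of $e(\xi W(m))$ we may rescale $\xi$, so we assume there that $W$ has integer coefficients. Its leading coefficient is $a_q$.

\section{Basic properties of regular functions and polynomials}\label{s2}

Let $f$ be a real function, depending on a large parameter and defined for $x\simeq Y$. We call $f$ \emph{regular of exponent $\alpha$ and size $A$} if $|f|\simeq A$ and $x^kf^{(k)}(x)/f(x)=(\alpha)_k+o(1)$ uniformly, for each fixed $k$.

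By the Leibniz and chain rules, exponents add under products and multiply under composition. If $\alpha\ne0$, then $f'$ is regular of exponent $\alpha-1$, and the inverse of a positive $f$ is regular of exponent $1/\alpha$. Regularity is preserved by bounded translations, and by adding functions of the same sign and exponent.

\begin{lem}[Van der Corput, see {\cite[Chapter 2]{GK}}]\label{vdc}
Let $k\ge2$, and suppose that $|f^{(k)}|\simeq\lambda$ on an interval $J$ of length at most $Y$, where $Y\ge1$. Then
\[
\Big|\sum_{n\in J}e(f(n))\Big|\lesssim Y\big(\lambda^{1/(2^k-2)}+Y^{-2/2^k}+(Y^k\lambda)^{-2/2^k}\big).
\]
In particular, if $f$ is regular of exponent $\alpha$ and size $A\le Y^{k-1/2}$, and $(\alpha)_k\neq0$, then the sum is $O(Y\min(A,Y)^{-1/2^{k+1}})$.
\end{lem}

\begin{lem}[Weyl and Vinogradov, see {\cite[Proposition 4.3, Lemma 4.5]{GT2}}]\label{weyl}
Let $P(t)=\sum_{j\le k}b_jt^j$ be a real polynomial, let $J\subset[-O(Y),O(Y)]$ be an interval, and let $0<\d<1/2$.
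\begin{enumerate}
\item[(i)] If $|\sum_{t\in J}e(P(t))|\ge\d Y$, there is an integer $1\le s\le\d^{-C}$ with $\|sb_j\|\le\d^{-C}Y^{-j}$ for $1\le j\le k$.
\item[(ii)] If $Y\ge\d^{-C}$ and $\|P(t)\|\le\eps\le\d^C$ for at least $\d Y$ integers $t\in J$, there is such an $s$ with $\|sb_j\|\le\d^{-C}\eps Y^{-j}$ for $1\le j\le k$.
\end{enumerate}
\end{lem}

The next lemma is a weighted Erd\H os--Tur\'an--Koksma inequality. It follows by applying Vaaler's approximation \cite[Appendix]{GK} in each coordinate.

\begin{lem}\label{etk}
Let $z_n\in\T^k$ and $|a_n|\le b_n$, with $n$ in a finite set. Suppose that $\sum a_ne(l\cdot z_n)$ and $\sum b_ne(l\cdot z_n)$ are $O(\Delta)$ for all $l\in\Z^k$ with $0<|l|_\infty\le Z$, where $Z\ge2$. Then for every box $\mathcal B\subset\T^k$
\[
\sum a_n\1_{\mathcal B}(z_n)=|\mathcal B|\sum a_n+O\Big(Z^{-1}\sum b_n+\Delta\log^kZ\Big).
\]
In particular, let $k=1$, let $\sum b_n\lesssim\Sigma$, and let $\d$ be small. If the $n$ with $\|z_n\|\le\d^2$ have total weight at least $\d\Sigma$, then $|\sum b_ne(lz_n)|\ge\d^2\Sigma$ for some $1\le l\le\d^{-2}$.
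\end{lem}

\section{Estimates for some exponential sums}\label{s3}

Fix $h\in\mathcal G_c$ and a large $N$. Put
\[
X=h(N)=N^{c+o(1)},\qquad d=\lfloor c\rfloor,\qquad \tau=d+1-c\in(0,1),\qquad h_i=h^{(i)}/i!.
\]
For $0\le i\le d+1$ the function $h_i$ is positive on $[N,2N]$, and regular of exponent $c-i$ and size $XN^{-i}$. We use three parameters
\[
R=N^{\rho},\qquad L=N^{\lambda},\qquad \d=N^{-\eta}.
\]
The numbers $\rho,\lambda,\eta>0$ are chosen in this order, each sufficiently small in terms of $c$, $q$ and the previous ones. The exponents $C$ never depend on $\lambda$ or $\eta$. Thus $L^C$ is smaller than any power of $R$ that occurs, and $\d^{-C}$ is smaller than any power of $L$ that occurs.

A set $\Omega\subset[N,2N]$ is \emph{admissible} if it is a disjoint union of intervals, its components, each of length at least $N^{d+1}X^{-1}R^{-1/2}$. For an admissible $\Omega$ and an interval $\Theta\subset[0,1)$ we study
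\[
S=\sum_{n\in\Omega}\1_\Theta(\{h(n)\})\,e\big(P(\lfloor h(n)\rfloor)\big),\qquad P(m)=\xi W(m)+am/u,
\]
where $\xi$ is real and $a,u$ are integers with $1\le u\le1/\d$.

\begin{lem}\label{equi}
There is $\kappa=\kappa(c)>0$ with the following property. Let $J\subset[N,2N]$ be an interval with $|J|\ge N^{3\tau/4}$, let $\lambda_0,\dots,\lambda_{d-1}\in[N^{-\kappa},N^\kappa]$, and let $g$ be real with $|g^{(k)}|\lesssim N^{1-k}$ for $2\le k\le d+1$. Then for every box $\mathcal B\subset\T^d$
\[
\sum_{n\in J}e(g(n))\1_{\mathcal B}\big((\lambda_ih_i(n))_{0\le i<d}\big)=|\mathcal B|\sum_{n\in J}e(g(n))+O(|J|N^{-\kappa}).
\]
\end{lem}

\begin{proof}
Let $0<|l|_\infty\le N^\kappa$, let $i$ be the least index with $l_i\ne0$, and put $k=d+1-i\ge2$. In the $k$-th derivative of $g+\sum_j l_j\lambda_jh_j$ the $i$-th term dominates. It has size $|l_i|\lambda_iXN^{-d-1}=N^{-\tau+O(\kappa)}$, while $|J|^k\ge N^{3\tau/2}$. For small $\kappa$, Lemma \ref{vdc} therefore saves a power of $N$ depending only on $c$. The same holds with $g=0$, and Lemma \ref{etk} applies.
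\end{proof}

\subsection{Reduction to polynomial progressions}

Given an integer $v\in(R,2R]$, put $y=v^dh_d$ and let $x(\cdot)$ be the inverse of $y$. The function $y$ is increasing, and regular of exponent $c-d$ and size $Y=X(R/N)^d$. We call a real function $f$ \emph{biased} if
\[
\Big|\sum_{m\in y(\Omega)\cap\Z}x'(m)e(f(m))\Big|\ge\d^C|\Omega|.
\]
Since $\eta$ is chosen last, a saving of any fixed power of $L$ in this sum excludes bias.

\begin{lem}\label{inv}
Suppose that $|S|\ge\d|\Omega|$. There is $v\in(R,2R]$ such that the following holds for any constant $C_0$, with $C$ allowed to depend on $C_0$.
\begin{enumerate}
\item[(i)] Every positive integer $s_0\le\d^{-C_0}$ has a positive multiple $l\le\d^{-C}$ for which $m\mapsto l\xi m^q$ is biased.
\item[(ii)] Suppose that $\xi=a'/s'+\xi'$, where $s'\le\d^{-C_0}$, $|\xi'|Y^q\le L$ and $|\xi'|X^q>LN/R$. Then for some $1\le j<dq$ there is a biased regular function of exponent $(cq-j)/(c-d)$ and of size between $L$ and $YL^{2d+2}$.
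\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} For an integer $v\in(R,2R]$ put $z_i(n)=v^ih_i(n)$ and
\[
w(n,v)=\prod_{i=1}^dL^{2i}\,\1\{\|z_i(n)\|\le L^{-2i}/2\}.
\]
Since $y'\simeq Y/N$, each component of $\Omega$ is mapped by $y$ onto an interval of length $\gtrsim R^{1/2}$. The condition that $y$ lies in an arc of length $\eps\ge L^{-2d-1}$ cuts out intervals of length $\simeq\eps N/Y\ge N^{3\tau/4}$. Lemma \ref{equi}, applied on these intervals, gives
\begin{equation}\label{box}
\#\{n\in\Omega:(z_0(n),\dots,z_d(n))\in\mathcal B\}\lesssim|\mathcal B|\,|\Omega|
\end{equation}
for every box $\mathcal B\subset\T^{d+1}$ with all sides at least $L^{-2d-1}$. In particular $\sum_{n\in\Omega}w(n,v)\lesssim|\Omega|$.

We claim that
\begin{equation}\label{marg}
\sum_{n\in\Omega}|\E_vw(n,v)-1|\lesssim|\Omega|/L.
\end{equation}
Suppose that $|\E_vw(n,v)-1|>1/L$. By Lemmas \ref{etk} and \ref{weyl}(i) in the variable $v$, we have $\|sh_i(n)\|\le L^C/R$ for some $1\le i\le d$ and $1\le s\le L^C$.

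For $i<d$, Lemma \ref{equi} bounds the number of such $n$ by $L^CR^{-1/2}|\Omega|$. For $i=d$, the function $sh_d$ has derivative $\simeq sXN^{-d-1}=N^{-\tau+O(\lambda)}$, and it varies by $\gtrsim R^{-1/2}$ on each component. This gives the same bound. Since $w\le L^C$, we obtain \eqref{marg}.

\textbf{Step 2.} Suppose that $w(n,v)\ne0$. Let $m_0=\lfloor h(n)\rfloor$, let $m_i$ be the integer nearest to $z_i(n)$ for $1\le i\le d$, and put $U(t)=\sum_{i=0}^dm_it^i$. For integers $1\le t\le L$, Taylor's formula gives
\[
z_i(n+vt)=\sum_{k=i}^d\binom ki z_k(n)t^{k-i}+O\big((RL)^{d+1}XN^{-d-1}\big),
\]
and the error is $O(L^{-2d-1})$. Hence $z_i(n+vt)\equiv z_i(n)+O(L^{-2i-1})$ modulo $1$ for $0\le i\le d$, and
\[
h(n+vt)=U(t)+\{h(n)\}+O(1/L).
\]

Put $\tilde w(n,v)=\1_\Omega(n)\1_\Theta(\{h(n)\})w(n,v)$. If $\tilde w(n,v)\neq0$, then $\tilde w(n+vt,v)=\tilde w(n,v)$ and $\lfloor h(n+vt)\rfloor=U(t)$, apart from three kinds of exceptions:
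\begin{itemize}
\item some $z_i(n)$ is within $O(L^{-2i-1})$ of an endpoint of its arc;
\item $\|h(n)\|\lesssim1/L$;
\item $n$ is within $2RL$ of the boundary of $\Omega$.
\end{itemize}
By \eqref{box} and admissibility, the exceptions have total weight $O(|\Omega|/L)$. Since $\tilde w(\cdot,v)$ and its translate have the same sum, it follows that $\sum_n|\tilde w(n+vt,v)-\tilde w(n,v)|\lesssim|\Omega|/L$. Together with \eqref{marg} this yields
\[
S=\E_v\sum_n\tilde w(n,v)\,\E_{t\le L}\,e(P(U(t)))+O(|\Omega|/L).
\]

So for some $v$, the $n\in\Omega$ with $|\E_{t\le L}e(P(U(t)))|\gtrsim\d$ have $w$-weight $\gtrsim\d|\Omega|$. Fix this $v$, and let $b_j(n)$ be the coefficient of $t^j$ in $P(U(t))$. By Lemma \ref{weyl}(i) and pigeonholing, there is $s\le\d^{-C}$ such that $\|sb_j(n)\|\le\d^{-C}/L$ for all $1\le j\le dq$, on a set of weight at least $\d^C|\Omega|$.

Now apply the last part of Lemma \ref{etk} to $s_0us\,b_j(n)$. For each $j$ and each $s_0\le\d^{-C_0}$ we find a multiple $l\le\d^{-C}$ of $s_0u$ such that
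\begin{equation}\label{big}
\Big|\sum_{n\in\Omega}w(n,v)e(lb_j(n))\Big|\ge\d^C|\Omega|.
\end{equation}

\textbf{Step 3.} The weight $w(\cdot,v)$ is supported on the windows $I_m=\{x:|y(x)-m|\le L^{-2d}/2\}$, $m\in\Z$, and $m_d=m$ on $I_m$. There are $O(|\Omega|Y/N)$ windows meeting $\Omega$. Those cut by the boundary of $\Omega$ contribute $O(R^{-1/2}|\Omega|)$ to \eqref{big}. If $g$ is as in Lemma \ref{equi} and $|g'|\le R^{-1/2}$, then that lemma gives
\begin{equation}\label{win}
\sum_{n\in I_m}w(n,v)e(g(n))=L^{2d}\int_{I_m}e(g(x))\,dx+O(R^{-1/2}N/Y).
\end{equation}
Note also that $x'(m+\eps)=x'(m)(1+O(1/Y))$ for $|\eps|\le1$.

For $j=dq$ we have $lb_j(n)\equiv l\xi a_qm^q$ modulo $1$ on $I_m$. Thus \eqref{big} and \eqref{win} with $g=0$ prove (i).

For (ii), put $A_j=|\xi'|X^q(R/N)^j$, so that $A_1>L\ge A_{dq}$. Let $j$ be the largest index with $A_j>L$. Then $1\le j<dq$ and $A_j\le LN/R$. Take $s_0=s'$ in \eqref{big}, which removes the rational part of $P$ from $lb_j$. Let $B(x,m)$ be the coefficient of $t^j$ in
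\[
\xi'a_q\Big(\sum_{i<d}v^ih_i(x)t^i+mt^d\Big)^q.
\]
Dropping the lower order terms of $W$, and replacing $m_i$ by $z_i(n)$ for $i<d$, causes an error $O(A_jN^{d-1}/X)$. Hence on $I_m$
\[
lb_j(n)\equiv lB(n,m)+O(N^{-(c-d)/2})\pmod 1.
\]

The function $B$ is a sum of products of the same sign, each of size $A_j$. Since $j<dq$, each product has a factor $h_i(x)$ with $i<d$. Therefore $|\partial_xB|\simeq A_j/N$ and $|\partial_x^kB|\lesssim A_jN^{-k}$, and \eqref{win} applies to $g=lB(\cdot,m)$.

Integration by parts bounds the integral in \eqref{win} by $O(N/A_j)$, so \eqref{big} forces $A_j\le YL^{2d+1}$. Finally, substitute $x=x(m+\eps)$ in the integral and pigeonhole in $\eps$. This shows that $m\mapsto lB(x(m+\eps),m)$ is biased for some $|\eps|\le1$. This function is regular of exponent $(cq-j)/(c-d)$ and size $lA_j$.
\end{proof}

\subsection{The sum over an interval}

Fix a sufficiently large constant $C_0$. Let $\mathfrak M$ be the set of
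\[
\xi=a'/s'+\xi'\quad\text{with}\quad s'\le\d^{-C_0},\quad|\xi'|X^q\le LN/R.
\]
For an interval $I\subset[N,2N]$ put $S^*(I)=\sum_{m\in h(I)}\vp'(m)e(P(m))$. Partial summation and Lemma \ref{weyl}(i) give
\begin{equation}\label{minor}
|S^*(I)|\lesssim\d N\qquad\text{for }\xi\notin\mathfrak M.
\end{equation}

For $\xi\in\mathfrak M$ put $g=\xi'W\circ h$ and $s=s'u$. Let $\mathfrak S$ be the mean of $e(a'W(m)/s'+am/u)$ over $m$ modulo $s$. Then
\begin{equation}\label{major}
S=|\Theta|\,\mathfrak S\int_\Omega e(g)+O(|\Omega|/L),\qquad S^*(I)=\mathfrak S\int_Ie(g)+O(N/L).
\end{equation}
Indeed, $\xi'W(\lfloor h(n)\rfloor)=g(n)+O(N/X)$. The conditions $\{h(n)\}\in\Theta$ and $\lfloor h(n)\rfloor\equiv b\pmod s$ say that $h(n)/s$ lies in an arc of length $|\Theta|/s$. So the first formula follows from Lemma \ref{equi} and the bound $|g'|\lesssim L/R$. The second follows by comparing the sum over each residue class modulo $s$ with an integral.

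\begin{lem}\label{typeI}
For every interval $I\subset[N,2N]$, uniformly in $\xi$, $a$ and $u\le1/\d$,
\[
\sum_{n\in I}e\big(P(\lfloor h(n)\rfloor)\big)=\sum_{m\in h(I)}\vp'(m)e(P(m))+O(\d N).
\]
\end{lem}

\begin{proof}
We may assume that $|I|\ge\d N$. Take $\Omega=I$ and $\Theta=[0,1)$. By \eqref{minor} and \eqref{major}, it suffices to show that $|S|\ge\d|\Omega|$ implies $\xi\in\mathfrak M$.

Lemma \ref{inv}(i) with $s_0=1$, partial summation and Lemma \ref{weyl}(i) give $\xi=a'/s'+\xi'$ with $s'\le\d^{-C_0}$ and $|\xi'|Y^q\le L$. If $\xi\notin\mathfrak M$, then Lemma \ref{inv}(ii) gives a biased function of size between $L$ and $Y^{3/2}$. Its exponent is $q+(dq-j)/(c-d)>2$. This contradicts Lemma \ref{vdc} with $k=2$.
\end{proof}

\subsection{The sum over a union of short intervals}

\begin{lem}\label{sparse}
Let $h(x)=x^c$, where $c$ lies in a compact interval $\mathcal C\subset(1,2)$ containing no rational with denominator at most $q$. Let $\psi>0$ be regular on $[N,2N]$ of exponent $1$ and size $H$, with $R^{1/8}\lesssim H\lesssim R^{1/4}$. Let $\Gamma\subset\T$ be an arc of length $\omega\in[N/(XL),1/2]$, and let $I\subset[N,2N]$ be an interval. Then for $\Omega=\{x\in I:\psi(x)\in\Gamma\}$ and $P=\xi W$ we have, uniformly in $c\in\mathcal C$,
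\[
S=\omega|\Theta|\,S^*(I)+O(\d\omega N).
\]
\end{lem}

\begin{proof}
We may assume that $|I|\ge\d N$. After shortening $I$ by $O(N/H)$, all components of $\Omega$ have length $\simeq\omega N/H$. Then $\Omega$ is admissible and $|\Omega|\simeq\omega|I|$.

\textbf{Step 1.} Let $g$ be regular on $[N,2N]$, of non-integer exponent and size $A\le N$. We claim that, for some $\sigma>0$ independent of $\lambda$ and $\eta$,
\begin{equation}\label{samp}
\int_\Omega e(g)=\omega\int_Ie(g)+O(\omega NL^{-\sigma}),
\end{equation}
and that both terms are $O(\omega NL^{-\sigma})$ when $A\ge L$.

With $\phi=\psi^{-1}$, the left side equals $\int_\Gamma\sum_i\phi'(i+t)e(g(\phi(i+t)))\,dt$, where $i\simeq H$ runs over an interval of integers. If $A\le L$, the inner sum is $\int_Ie(g)+O(LN/H)$. If $A\ge L$, then $\int_Ie(g)=O(N/L)$. In that case the inner sum is $O(NL^{-\sigma})$ by partial summation and Lemma \ref{vdc} with $k=\lceil8/\rho\rceil+2$. This proves the claim.

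As a consequence we have:
\begin{quote}
$(*)$ a regular $f$ of size in $[L,Y/L]$ and exponent $\alpha$, with $\alpha(c-1)\notin\Z$, is not biased.
\end{quote}
Indeed, $|f'|\lesssim1/L$, so the sum defining bias equals $\int_\Omega e(f\circ y)+O(|\Omega|/L)$.

\textbf{Step 2.} Let $f$ be biased, and either a polynomial of degree $q$ or regular of size at most $Y^{q+1}$. Put $V=\lfloor R^{1/4}\rfloor$. The components of $y(\Omega)$ have length $\gtrsim R^{1/2}$, so we may replace $e(f(m))$ by $\E_{t\le V}e(f(m+t))$ in the definition of bias. Expand $f(m+t)$ to order $q+1$ and apply Lemma \ref{weyl}(i). We obtain $s\le\d^{-C}$ such that
\begin{equation}\label{der}
\|sf^{(k)}(m)\|\le\d^{-C}/V,\qquad1\le k\le q+1,
\end{equation}
on a set of $m\in y(\Omega)$ of $x'$-weight at least $\d^C|\Omega|$.

Suppose now that $f$ is regular of exponent $\alpha$ and size $A\in[L,Y^{q+1}]$. Let $k\ge0$ be the largest integer with $A\ge Y^k/L^2$. We claim:
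\begin{quote}
$(**)$ if $(\alpha)_k\ne0$ and $(\alpha-k)(c-1)\notin\Z$, then $f$ is not biased.
\end{quote}
For $k=0$ this follows from $(*)$. For $k\ge1$ the derivative $f^{(k)}$ is regular of exponent $\alpha-k$ and size in $[L^{-2},Y/L^2]$. Put $s_1=s$ if this size is at least $L$, and $s_1=s\lceil L^3\rceil$ otherwise. If $f$ were biased, \eqref{der} and Lemma \ref{etk} would make $ls_1f^{(k)}$ biased for some $l\le\d^{-C}$. The size of this function lies in $[L,Y/L]$, which contradicts $(*)$.

\textbf{Step 3.} Suppose that $|S|\ge\d|\Omega|$. Lemma \ref{inv}(i) with $s_0=1$, and \eqref{der} with $k=q$, give $\xi=a'/s'+\xi'$ with $s'\le\d^{-C_0}$ and $|\xi'|\le L^{-3}$.

By Lemma \ref{inv}(i) with $s_0=s'$, the function $l\xi'm^q$ is biased for some $l\le\d^{-C}$. If $|\xi'|Y^q>L$, this contradicts $(**)$, because here $\alpha=q$ and $k<q$. So $|\xi'|Y^q\le L$.

If $\xi\notin\mathfrak M$, then Lemma \ref{inv}(ii) gives a biased function with $\alpha=(cq-j)/(c-1)>2$, where $1\le j<q$, and with size in $[L,YL^4]$. Then $k\le1<q$, and $(\alpha-k)(c-1)=c(q-k)+k-j$ is not an integer. This again contradicts $(**)$.

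Thus $|S|<\d|\Omega|$ for $\xi\notin\mathfrak M$, and \eqref{minor} finishes this case. For $\xi\in\mathfrak M$ combine \eqref{major} with \eqref{samp}, where $g$ is zero or has exponent $cq\notin\Z$. The exponents required to be non-integers stay at a positive distance from $\Z$ for $c\in\mathcal C$, so all bounds are uniform.
\end{proof}

\section{The main lemmas}\label{s4}

The first lemma serves Theorem \ref{main}. The second extends the main lemma of \cite{M} and serves Theorem \ref{erg}.

\begin{lem}\label{sieve}
Let $\eps>0$ be sufficiently small in terms of $q$. For large $X$ let $I=(X,X+H]$, where $H=X^{1-\eps}$. There is a function
\[
\beta(m)=\sum_{u\mid m,\ u\le X^\eps}\rho_u\ge0,\qquad\sum_u|\rho_u|\le X^\eps,
\]
such that $\beta(p)\ge\frac\eps3\log X$ for all primes $p\in I$, and such that for every $B>0$ and every real polynomial $P$ of degree at most $q$
\[
\Big|\sum_{m\in I}(\beta(m)-\Lambda(m))e(P(m))\Big|\lesssim_BH\log^{-B}X.
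\]
\end{lem}

\begin{lem}\label{mainlem}
There is an absolute constant $c_0>1$ such that the following holds for all $c\in(1,c_0)$ and for almost all $c\in(1,2)$. For every $W$ there is $\chi>0$ such that, uniformly in $\xi$,
\[
\sum_{p\in\P_{c,N}}\vp'(p)^{-1}\log p\;e(\xi W(p))=\sum_{p\le N}\log p\;e(\xi W(p))+O(N^{1-\chi}).
\]
\end{lem}

\subsection{Proof of Lemma \ref{sieve}}

Put $z=\exp((\log X)^{1/10})$, $\Pi=\prod_{p<z}p$ and $V=\prod_{p<z}(1-1/p)$. By \cite[Theorem 1.1(ii)]{MSTT}, the stated estimate holds with $V^{-1}\1_{(m,\Pi)=1}$ in place of $\beta$.

Let $k=\lfloor(\log X)^{1/2}\rfloor$. Let $\theta(m)$ be the sum of the M\"obius function over the divisors of $(m,\Pi)$ with at most $2k$ prime factors. These divisors are at most $z^{2k}=X^{o(1)}$. The Bonferroni inequalities give $\theta(m)\ge\1_{(m,\Pi)=1}$ and
\[
\sum_{m\in I}\big(\theta(m)-\1_{(m,\Pi)=1}\big)\lesssim\frac H{(2k+1)!}\Big(\sum_{p<z}\frac1p\Big)^{2k+1}\lesssim_BH\log^{-B}X.
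\]
So the estimate also holds for $V^{-1}\theta$.

Next let $\sigma(m)=(\sum_{u\mid m}\lambda_u)^2$, where $\lambda_u$ are Selberg's weights on the squarefree $u\le D=X^{\eps/3}$ coprime to $\Pi$ (see \cite[Chapter 6]{IK}). Thus $\lambda_1=1$, $|\lambda_u|\le1$, and
\[
\sum_{u,u'}\frac{\lambda_u\lambda_{u'}}{[u,u']}=\frac1G,\qquad G=\sum_u\prod_{p\mid u}\frac1{p-1},\qquad V\log D\le G\lesssim\log X.
\]
Define $\beta=V^{-1}G\,\theta\sigma$. It has the required form, and $\beta(p)=G/V\ge\log D$. Since $G/V\lesssim\log^2X$, it remains to prove the estimate for $F=\theta(\sigma-1/G)$ in place of $\beta-\Lambda$.

The function $F$ is a combination of the functions $\1_{u\mid m}$, $u\le X^\eps$, whose coefficients have absolute sum at most $X^\eps$. So we are done unless $|\sum_{m\in I,\,u\mid m}e(P(m))|>HX^{-2\eps}$ for some $u\le X^\eps$.

In that case expand $\1_{u\mid m}$ in additive characters and apply Lemma \ref{weyl}(i). It shows that $e(P)=\chi\phi$ on $I$, where $|\chi|=|\phi|=1$, the function $\chi$ has period $s\le X^{C\eps}$, and $\phi$ has total variation at most $X^{C\eps}$. Here $C$ depends only on $q$. Writing a bar for the mean of a periodic function, partial summation gives
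\[
\Big|\sum_{m\in I}F(m)e(P(m))\Big|\le H\,|\overline{F\chi}|+O(X^{C\eps}).
\]

Now $F\chi=\sum_{u,u'}\lambda_u\lambda_{u'}(\1_{[u,u']\mid m}-1/[u,u'])\theta\chi$, and $\theta\chi$ has period $s\Pi$. The terms with $(uu',s)=1$ therefore have mean zero. Every other term has mean at most $2\bar\theta/[u,u']\lesssim1/[u,u']$ in absolute value. Hence
\[
|\overline{F\chi}|\lesssim\sum_{p\mid s,\ p\ge z}\frac3p\prod_{p'\le D}\Big(1+\frac3{p'}\Big)\lesssim\frac{\log^4X}z,
\]
which is smaller than any power of $1/\log X$. \qed

\subsection{Proof of Lemma \ref{mainlem} for almost every exponent}

Put $\nu_c(m)=\vp'(m)^{-1}\1_{\bN_c}(m)$, and let $\mathcal C$ be as in Lemma \ref{sparse}. We show that for some $\eta'>0$ and every function $g$ on $(X,2X]$
\begin{equation}\label{L1}
\int_{\mathcal C}\sup_{I,\xi}\Big|\sum_{m\in I}(\nu_c(m)-1)g(m)e(\xi W(m))\Big|\,dc\lesssim X^{1/2-\eta'}\|g\|_{\ell^2},
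\end{equation}
where $I$ runs over the subintervals of $(X,2X]$. The lemma then follows by taking $g(m)=\1_\P(m)\log m$ and applying the Borel--Cantelli lemma along $X=2^k$. Only countably many $W$ and $\mathcal C$ are needed.

Write $N=X^{1/c}$. Split $\mathcal C$ into intervals $\mathcal D$ of length $\Delta\simeq R^{1/4}/(N\log N)$. On each of them $N$ is constant up to a factor $1+o(1)$. Linearize the supremum and apply the Cauchy--Schwarz inequality in $m$. It then suffices to show that
\begin{equation}\label{TT}
\E_{c,c'\in\mathcal D}\ \sup_{I,\xi}\Big|\sum_{m\in I}(\nu_c(m)-1)(\nu_{c'}(m)-1)e(\xi W(m))\Big|\lesssim\d^{1/3}X.
\end{equation}

If $m\in\bN_c$, then $\|m^{1/c}\|\lesssim N/X$, and $c\mapsto m^{1/c}$ has derivative of size $N\log N$. So $\nu_c(m)$ has bounded average over any subinterval of $\mathcal D$ of length at least $1/(N\log N)$. The pairs with $|c-c'|\le\Delta R^{-1/8}$ therefore contribute $O(R^{-1/8}X)$ to \eqref{TT}.

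Now let $c-c'>\Delta R^{-1/8}$. By Lemma \ref{typeI} and partial summation, $\sum_I(\nu_c-1)e(\xi W)=O(\d X)$, and likewise for $c'$. It remains to prove that
\begin{equation}\label{pair}
\sum_{m\in I}\nu_c(m)\nu_{c'}(m)e(\xi W(m))=\sum_{m\in I}e(\xi W(m))+O(X/Z),\qquad Z=\lceil\d^{-1/3}\rceil.
\end{equation}
The function $\psi(x)=x^{c/c'}-x$ is regular of exponent $1$ and size $(c-c')N\log N$, so Lemma \ref{sparse} applies to it.

Split $I$ into $Z$ equal intervals $I_0$, and $[0,1)$ into $Z$ intervals $\Theta=[\vartheta,\vartheta+1/Z)$. Fix $I_0$ and $\Theta$, a point $m_0\in I_0$, and put $\g'=1/c'$ and $\omega=\g'm_0^{\g'-1}\simeq N/X$.

Let $m=\lfloor n^c\rfloor\in I_0$ with $\{n^c\}\in\Theta$. Then $m\in\bN_{c'}$ exactly when $[m^{\g'},(m+1)^{\g'})$ contains an integer. By the mean value theorem, the endpoints of this interval are
\[
n+\psi(n)-\vartheta\omega+O(\omega/Z)\quad\text{and}\quad n+\psi(n)+(1-\vartheta)\omega+O(\omega/Z).
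\]
So $m\in\bN_{c'}$ is equivalent to $\psi(n)\in[(\vartheta-1)\omega,\vartheta\omega]$ modulo $1$, unless $\psi(n)$ lies in one of two arcs of length $\simeq\omega/Z$. By Lemma \ref{sparse} with $\xi=0$, there are $O(\omega NZ^{-3})$ such exceptional $n$.

On $I_0\cap\bN_c\cap\bN_{c'}$ we have $\nu_c\nu_{c'}=(1+O(1/Z))/(\omega\vp'(m_0))$. By Lemma \ref{sparse}, the pair $(I_0,\Theta)$ therefore contributes
\[
\frac1Z\sum_{m\in I_0}e(\xi W(m))+O(XZ^{-3})
\]
to the left side of \eqref{pair}. Summing over the $Z^2$ pairs proves \eqref{pair}. \qed

\subsection{Proof of Lemma \ref{mainlem} for small exponents}

Here we use new parameters. Let $\theta>0$ be a small absolute constant and put $E=X^\theta$. Assume that $1-\g\le\theta/2$; this defines $c_0$. Let $\d=X^{-\eta}$, with $\eta$ small in terms of $q$ and $\theta$. The exponents in $E^{O(1)}$ are absolute, while those in $\d^{-C}$ may depend on $q$.

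\textbf{Step 1.} For an arc $\Gamma\subset\T$ with $|\Gamma|\ge1/E$ put $\nu(m)=|\Gamma|^{-1}\1_\Gamma(m^\g)$. It suffices to prove that for all intervals $I\subset(X,2X]$
\begin{equation}\label{arc}
\Big|\sum_{m\in I}\Lambda(m)(\nu(m)-1)e(\xi W(m))\Big|\lesssim\d^{1/3}X.
\end{equation}

To see this, recall that $m\in\bN_c$ if and only if $\{-m^\g\}<(m+1)^\g-m^\g$. Split $I$ into $Z=\lceil\d^{-1/6}\rceil$ equal pieces. On each piece $(m+1)^\g-m^\g=\omega(1+O(1/Z))$ for some $\omega\simeq X^{\g-1}$. There $|\nu_c-\nu|\lesssim(\nu+\nu')/Z$, where $\nu$ belongs to the arc $(-\omega,0]$ and $\nu'$ to an arc of length $\simeq\omega/Z$. So \eqref{arc}, used also with $\xi=0$, gives the same estimate for $\nu_c$ with the bound $X/Z$. Higher prime powers contribute $O(X^{1/2}E)$, and dyadic summation gives the lemma.

Apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $X^{1/3}$. In the bilinear sums use the Cauchy--Schwarz inequality in the longer variable. This reduces \eqref{arc} to
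\begin{equation}\label{bil}
\E_\n\Big|\sum_{m\in J_\n}(\nu_\n(m)-1)e(\xi W_\n(m))\Big|\lesssim\d M.
\end{equation}
Here $\n=(n_1,n_2)$ runs over $(N,2N]^2$, we have $MN\simeq X$, and the $J_\n\subset(M,2M]$ are arbitrary intervals. There are two cases.
\begin{enumerate}
\item[(I)] $N\le X^{1/3}$, $W_\n(m)=W(mn_1)$ and $\nu_\n(m)=\nu(mn_1)$.
\item[(II)] $X^{1/3}\lesssim N\lesssim X^{1/2}$, $W_\n(m)=W(mn_1)-W(mn_2)$, and $\nu_\n(m)$ is $\nu(mn_1)$ or $\nu(mn_1)\nu(mn_2)$.
\end{enumerate}
Put $D_\n=n_1^q$ in case (I) and $D_\n=n_1^q-n_2^q$ in case (II). The index $a$ will run over the one or two factors of $\nu_\n$.

\textbf{Step 2.} Put $R=MX^{-2/5}\gtrsim X^{1/10}$ and $F_{a,i}(m)=\binom\g in_a^\g m^{\g-i}$. For $v\in(R,2R]$, the function $v^iF_{a,i}$ has size $X^{\g-2i/5}$. For $v,v'\in(R,2R]$, let $\Phi(m)$ be the vector with entries $F_{a,0}(m)$, $v^iF_{a,i}(m)$ and $v'^iF_{a,i}(m)$, $i=1,2$.

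We claim that, outside a proportion $E^{-50}$ of the triples $(\n,v,v')$,
\begin{equation}\label{eq2}
\sum_{m\in J}e(g(m))\1_{\mathcal B}(\Phi(m))=|\mathcal B|\sum_{m\in J}e(g(m))+O(ME^{-50}).
\end{equation}
This holds for all boxes $\mathcal B$, all intervals $J\subset(M,2M]$, and all $g(x)=g_0x^b$ with $1\le b\le q$ and $|g|\le X^{2/5}E^2$ on $(M,2M]$. If only the coordinates $F_{a,0}$ are restricted, any linear function may be added to $g$.

To prove the claim, let $0<|l|_\infty\le E^{50}$. Then $l\cdot\Phi(m)=\sum_{i=0}^2\binom\g i\Lambda_im^{\g-i}$, where
\[
\Lambda_0=\sum_al_an_a^\g,\qquad\Lambda_i=\sum_an_a^\g(l_{a,i}v^i+l'_{a,i}v'^i)\quad(i=1,2).
\]
Let $i$ be the least index for which the coefficients of $\Lambda_i$ are not all zero. Vary $v$ or $v'$ first, and then, if there are two factors, vary $n_1$ or $n_2$. This shows that $|\Lambda_i|\ge E^{-2K}N^\g R^i$ outside a proportion $O(E^{-K}+X^{-1/10})$ of the triples. Take $K$ to be a large absolute constant and $\theta$ small. We may then discard these triples for all $l$ at once. For the others, the $i$-th term has size $X^{1-2i/5}E^{O(1)}$ and dominates the later terms.

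If $i\le1$, it also dominates $g$. Since $M\gtrsim X^{1/2}$, Lemma \ref{vdc} with $k=3$ bounds $\sum_Je(l\cdot\Phi+g)$ by $MX^{-1/40}$. Linear terms do not affect this bound.

If $i=2$, the phase has derivative $O(X^{-1/10}E^2)$, so the sum is the corresponding integral plus $O(MX^{-1/10}E^2)$. The substitution $t=x^b$ makes $g$ linear and turns $l\cdot\Phi$ into a negative power of $t$. The second derivative test then bounds the integral by $MX^{-1/10}E^{O(1)}$.

Lemma \ref{etk} now gives \eqref{eq2}. None of these savings depends on $q$, so $\theta$ can indeed be taken absolute.

\textbf{Step 3.} Define
\[
w(m,v)=\prod_a\prod_{i=1,2}E^{2i+1}\,\1\{\|v^iF_{a,i}(m)\|\le E^{-2i-1}/2\}.
\]
Thus $\nu_\n\le E^2$ and $w\le E^{16}$. Expanding the square and using \eqref{eq2} with $g=0$, we get
\[
\E_\n\sum_{M<m\le2M}\nu_\n(m)|\E_vw(m,v)-1|^2\lesssim M/E^2.
\]

Suppose that $w(m,v)\ne0$ and $1\le t\le E$. By Taylor's formula, replacing $m$ by $m+vt$ moves $v^iF_{a,i}(m)$ by $O(E^{-2i-2})$ modulo $1$, for $i=0,1,2$. The cubic remainder is $O(E^3X^{-1/5})$. By \eqref{eq2}, the resulting boundary layers have mean weight $O(M/E)$. Hence, as in Lemma \ref{inv},
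\[
\sum_{m\in J_\n}\nu_\n(m)e(\xi W_\n(m))=\E_v\sum_{m\in J_\n}\nu_\n(m)w(m,v)\,\E_{t\le E}\,e(\xi W_\n(m+vt)),
\]
up to an error whose mean absolute value over $\n$ is $O(M/E)$.

Suppose that the left side has mean absolute value at least $\d M$. Argue as for \eqref{big}, using Lemmas \ref{weyl}(i) and \ref{etk}. For every $1\le j\le q$ and $s_0\le\d^{-C}$ we find a multiple $l\le\d^{-C}$ of $s_0$ with
\begin{equation}\label{big2}
\Big|\E_{\n,v}\sum_{M<m\le2M}\nu_\n(m)w(m,v)\,e\big(l\xi v^jW_\n^{(j)}(m)/j!\big)\Big|\ge\d^CM.
\end{equation}

For $j=q$ the phase is independent of $m$, so \eqref{eq2} gives $|\E_{\n,v}e(l\xi a_qv^qD_\n)|\ge\d^C$. By Lemma \ref{weyl}(i) in $v$, there are $s\le\d^{-C}$ and $n_2$ such that $\|s\xi D_\n\|\le\d^{-C}R^{-q}$ for at least $\d^CN$ values of $n_1$. Lemma \ref{weyl}(ii) in $n_1$ then gives
\[
\xi=a'/s'+\xi',\qquad s'\le\d^{-C},\qquad|\xi'|(RN)^q\le\d^{-C}.
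\]
If $N\le\d^{-C}$, we are in case (I), and a single value of $n_1$ gives this conclusion.

Put $A_j=|\xi'|X^{q-2j/5}$, so that $A_q\le E$. Suppose that $A_1>E$, and let $j$ be the largest index with $A_j>E$. Then $1\le j<q$ and $A_j\le EX^{2/5}$. With $s_0=s'$, the phase in \eqref{big2} equals $g(m)+O(X^{-1/2})$ modulo $1$, where
\[
g(m)=l\xi'a_q\binom qjv^jD_\n m^{q-j}.
\]
By \eqref{eq2} we may remove the weight $\nu_\n w$ from \eqref{big2}. Outside a proportion $O(E^{-1/2})$ of the $\n$ we have $|D_\n|\ge N^qE^{-1/2}$, and then $E^{1/2}/M\lesssim|g'|<1/2$. The Kusmin--Landau inequality bounds the left side of \eqref{big2} by $O(ME^{-1/2})$, a contradiction. Therefore
\begin{equation}\label{maj2}
\xi=a'/s'+\xi',\qquad s'\le\d^{-C},\qquad|\xi'|X^q\le EX^{2/5}.
\end{equation}

\textbf{Step 4.} If $\E_\n|\sum_{m\in J_\n}e(\xi W_\n(m))|\ge\d M$, then Lemma \ref{weyl}(i) in $m$ and Lemma \ref{weyl}(ii) in $n_1$ give \eqref{maj2} in the same way. So \eqref{bil} holds whenever \eqref{maj2} fails.

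If \eqref{maj2} holds, then up to $O(X^{-1/2})$ the function $e(\xi W_\n(m))$ is the product of $e(\xi'a_qD_\n m^q)$ and a function of period $s'$. Expand the latter in additive characters and apply \eqref{eq2} to the coordinates $F_{a,0}$. This proves \eqref{bil} in the remaining case. \qed

\section{Proof of Theorem \ref{main}}\label{s5}

Let $f\ge0$, and let $X$ be a large power of $2$. Cover $(X,2X]$ by $O(X^\eps)$ consecutive intervals $I=(X',X'+X'^{1-\eps}]$, where $\eps$ is small in terms of $c$ and $q$. Let $\mathcal I_X\subset(X,3X]$ be their union, and define $\beta$ on each $I$ by Lemma \ref{sieve}. Consider the nonnegative kernels
\[
K_X=\frac1X\sum_{m\in\mathcal I_X\cap\bN_h}\frac{\beta(m)}{\vp'(m)}\,\1_{\{W(m)\}},\qquad
K'_X=\frac1X\sum_{p\in\mathcal I_X}\log p\;\1_{\{W(p)\}}.
\]

Expand $\1_{u\mid m}$ in additive characters, and use Lemma \ref{typeI} and partial summation. For some $\eta'>0$ independent of $\eps$, and all $u\le X'^\eps$, we get
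\[
\sum_{m\in I\cap\bN_h,\ u\mid m}\vp'(m)^{-1}e(\xi W(m))=\sum_{m\in I,\ u\mid m}e(\xi W(m))+O(X^{1-\eta'}).
\]
Multiply by $\rho_u$, sum over $u$ and $I$, and apply Lemma \ref{sieve}. With $\eps<\eta'/3$ this gives
\[
\|\widehat{K_X}-\widehat{K'_X}\|_{L^\infty(\T)}\lesssim_B\log^{-B}X\qquad\text{for every }B>0.
\]
At $\xi=0$ this shows that $\|K_X\|_{\ell^1}\lesssim1$. Now interpolate the $\ell^2$ bound given by Plancherel's theorem with the trivial $\ell^1$ and $\ell^\infty$ bounds, and take $B$ large. For $1<r<\infty$ we obtain
\[
\|(K_X-K'_X)*f\|_{\ell^r}\lesssim_r(\log X)^{-2}\|f\|_{\ell^r}.
\]
These bounds are summable over the powers of $2$. The function $\sup_XK'_X*f$ is controlled by the maximal theorem for \eqref{primes}. Hence $\|\sup_XK_X*f\|_{\ell^r}\lesssim\|f\|_{\ell^r}$, and this is also clear for $r=\infty$.

Finally, $\beta(p)\gtrsim\log X$ and $\vp'(p)\simeq\vp(X)/X$ for $p\in(X,2X]$. Therefore
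\[
\sum_{p\in\P\cap\bN_h\cap(X,2X]}f(x-W(p))\lesssim\frac{\vp(X)}{\log X}\,K_X*f(x).
\]
The factors $\vp(X)/\log X$ grow geometrically, so their sum over $X\le N$ is $O(\vp(N)/\log N)$. The finitely many remaining primes contribute a bounded operator. This proves Theorem \ref{main}, and the first assertion of Corollary \ref{cor} follows at once. \qed

\section{Proof of Theorem \ref{erg}}\label{s6}

We first record a metric lemma. For statements of this type about primes, see Leitmann and Wolke \cite{LW}, Deshouillers \cite{D} and Harman \cite{H}.

\begin{lem}\label{metric}
Suppose that $|g(m)|\lesssim\log2m$ and $N^{-1}\sum_{m\le N}g(m)\to g^*$. Then $N^{-1}\sum_{n\le N}g(\lfloor n^c\rfloor)\to g^*$ for almost every $c>1$. In particular, $\pi_c(N)\sim N^{\g}/\log N$ for almost every $c>1$.
\end{lem}

\begin{proof}
Fix $c_2>1$. For an interval $I\subset[N,2N]$ put
\[
D_I(c)=\sum_{n\in I}g(\lfloor n^c\rfloor)-\int_Ig(\lfloor x^c\rfloor)\,dx.
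\]
Let $G(t)=g(\lfloor\exp\exp t\rfloor)$ when $0\le t-\log\log N\le1+\log c_2$, and $G(t)=0$ otherwise. Let $\sigma$ be the image under $\log\log$ of counting measure minus Lebesgue measure on $I$. Then $D_I(c)=\int G(\log c+t)\,d\sigma(t)$ for $1\le c\le c_2$.

We have $\|G\|_2\lesssim\log N$, and $G$ has total variation at most $N^C$. So $\int_{|\zeta|>N^{C_1}}|\widehat G(\zeta)|^2d\zeta\le N^{-2}$ for some $C_1$. On these frequencies we use the trivial bound $|\widehat\sigma|\lesssim N$.

For $|\zeta|\le N^{1/2}$, comparing the sum with the integral gives $|\widehat\sigma(\zeta)|\lesssim N^{1/2}$. For $N^{1/2}\le|\zeta|\le N^{C_1}$, the $k$-th derivative of $\zeta\log\log x$ has size $|\zeta|N^{-k}/\log N$. Lemma \ref{vdc} with $k=\lceil C_1\rceil+1$, and the first derivative test for the integral, give $|\widehat\sigma(\zeta)|\lesssim N^{1-\eta}$ for some $\eta>0$. By Plancherel's theorem,
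\[
\int_1^{c_2}|D_I(c)|^2\,dc\lesssim N^{2-2\eta}\log^2N.
\]

Take $I=(N_k,N_{k+1}]$ with $N_k=k^{4/\eta}$. By the Borel--Cantelli lemma, for almost every $c$ we have $|D_I(c)|\le N_k^{1-\eta/2}$ for all large $k$. Summing over $k$ gives
\[
\sum_{n\le N}g(\lfloor n^c\rfloor)=\int_1^Ng(\lfloor x^c\rfloor)\,dx+o(N).
\]
By partial summation the integral is $(g^*+o(1))N$. For the last assertion take $g(m)=\1_\P(m)\log m$.
\end{proof}

In all three cases of Theorem \ref{erg} we now have $\pi_c(N)\sim N^\g/\log N$. This follows from Lemma \ref{mainlem} with $\xi=0$ in cases (i) and (ii), and from Lemma \ref{metric} in case (iii). By Corollary \ref{cor} and Calder\'on's transference principle, $\sup_N|A_{c,N}f|$ is bounded on $L^r(\mu)$. It is therefore enough to treat a set of $f$ with dense span. Let $f\in L^1\cap L^\infty$ be nonnegative, and let $f^*$ be the limit of \eqref{primes}.

In cases (i) and (ii) put
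\[
A^1_Nf(x)=\frac1N\sum_{p\in\P_{c,N}}\vp'(p)^{-1}\log p\;f(T^{W(p)}x).
\]
By Lemma \ref{mainlem} and the spectral theorem, $A_N^1f$ differs from \eqref{primes} by $O(N^{-\chi})$ in $L^2(\mu)$. So $A^1_Nf\to f^*$ almost everywhere along $N=\lfloor(1+\eps)^k\rfloor$, for every rational $\eps>0$. Since $NA_N^1f$ increases with $N$, convergence holds along all $N$. Partial summation against the decreasing function $\vp'(t)/\log t$ gives
\[
\sum_{p\in\P_{c,N}}f(T^{W(p)}x)=(f^*(x)+o(1))\frac{N^\g}{\log N},
\]
as required.

In case (iii) apply Lemma \ref{metric} to $g(m)=\1_\P(m)\log m\;f(T^{W(m)}x)$, for each $x$ at which \eqref{primes} converges. By Fubini's theorem, for almost every $c>1$ we have
\[
N^{-\g}\sum_{p\in\P_{c,N}}\log p\;f(T^{W(p)}x)\to f^*(x)\qquad\text{for almost every }x.
\]
Partial summation removes the logarithm. As $L^1(\mu)$ is separable, countably many indicator functions have dense span in every $L^r(\mu)$ with $1<r<\infty$. There are also only countably many $W$, so one null set of exponents serves for all $f$, $r$ and $W$. \qed

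\end{document}
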